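# Approximately Optimal Auctions in Every Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a seller who faces two or more bidders. The bidders share a prior, but the seller knows nothing about their preferences or their information. We construct one sequence of finite mechanisms whose worst equilibrium revenue converges, in each environment, to the most that a seller who knew that environment could secure. Values may be interdependent, types correlated, goods numerous and bidders risk averse.

The design is a "referendum." Bidders bid in every auction on a menu and vote on which one to run. Small prizes reward votes that raise revenue and that agree with each other. Every equilibrium earns nearly as much as the best auction on the menu. Nobody is fined, and the referendum asks for no description of beliefs.

The limit is the textbook Bayesian optimum under independent private values and in generic finite environments. With one good and independent values in $[0,1]$, a single finite mechanism comes within $\varepsilon$ of Myerson's revenue for all distributions, whatever else the bidders know.

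**Keywords:** Detail-Free Auctions, Wilson Doctrine, Full Implementation, Approximate Optimality.

**JEL Classification:** C72, D44, D82.

## 1. Introduction

The optimal auction of Myerson (1981) is built from the distributions of the bidders' values. Since Wilson (1987), a central question has been how much is lost by insisting on rules that do not depend on such details.

Anderlini and Kim (2024) exhibit a case in which the loss vanishes. One bidder is much stronger than the rest, and his value is nearly deterministic. A tournament among the weak bidders then turns what they know about him into an almost optimal price. Their result needs this concentration of values and a further condition on the lower tail.

We show that the underlying principle requires no assumption on the shape of the distribution. Bidders who share a prior can be made to choose the auction on the seller's behalf, and to choose it well in *every* equilibrium. We call the design a "referendum auction" (henceforth RA).

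Our benchmark is a seller who knows the bidders' preferences and the whole type space, and who picks the finite mechanism with the best worst equilibrium. One sequence of RAs, fixed in advance, approaches her revenue environment by environment. In this sense the price of being detail free is zero.

## 2. Asking the Room

Part of the argument can be seen in a small example. A strong bidder has value $w\in\{1,2\}$, and the seller must choose between the prices 1 and 2. The extra revenue from the high price is $z=1$ if $w=2$ and $z=-1$ if $w=1$. For this section only, suppose that $z$ is observed after the sale.

Two weak bidders have no use for the good. They share a prior and receive arbitrary private signals. Each names a number $a_i\in[0,1]$, and the seller charges the high price with probability $\bar a=(a_1+a_2)/2$. Up to a constant, bidder $i$ is paid a tiny multiple of
$$a_i z-C(a_1-a_2)^2,\qquad C>0 .$$

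**Proposition 1 (Two Prices).** *In every equilibrium of the example,*
$$\mathbb E[\bar a z]\;\ge\;\max\{0,\mathbb E z\}+C\,\mathbb E(a_1-a_2)^2 .$$

So the seller does at least as well as with the better price. Moreover $\mathbb E(a_1-a_2)^2\le 1/C$, so a large $C$ forces near agreement. However strong the urge to conform, the bidders cannot coordinate on the wrong price.

Agreement is a luxury here, but it solves two problems in general. The first is that real voters are also buyers, and prefer auctions that leave them large rents. The second is that selection carries information. A bid matters only if its auction is chosen, so a bidder should condition on that event, and this can destroy the properties for which the auction was designed. Both problems disappear when every bidder can nearly predict the selection lottery.

## 3. Outline

Section 4 discusses earlier work, and Section 5 sets out the model and the RA. Section 6 shows that any finite list of mechanisms can be merged into one. Section 7 contains the main result and identifies its limit in the classical environments. Section 8 records what cannot be improved, and Section 9 concludes. Proofs are in the Appendix, whose equation numbers begin with "A."

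## 4. Relation to the Literature

One line of work seeks simple auctions that earn a fraction of optimal revenue without using a prior. It goes back to Bulow and Klemperer (1996) and is surveyed by Hartline (2026). Another, exemplified by Brooks and Du (2021), fixes the distribution of values and maximizes revenue under the worst information structure. Our benchmark is more demanding than that guarantee, since it is tailored to the actual information structure.

A folk argument says that a designer can ask the agents for their prior and punish disagreement. Coordinated lies are then equilibria too. Several papers go further.

- Caillaud and Robert (2005) implement Myerson's auction for an ignorant seller of one good with independent private values.
- Brooks (2013), an unpublished paper that we cite from memory, extracts the common prior in every equilibrium at a small cost. It is the closest antecedent in spirit. As we recall it, the agents report the prior itself, so the designer needs a description of the possible environments. The RA needs none. One finite RA serves all type spaces at once, including infinite ones with interdependent values and unknown risk attitudes.
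- Azar, Chen and Micali (2012) obtain a fraction $1-1/n$ of the optimal dominant-strategy revenue. Chen, Li and Li (2017) obtain constant fractions with many goods. Both assume less than we do about higher-order beliefs. Chen, Li and Li ask how to handle Bayesian mechanisms, such as that of Crémer and McLean (1988). Propositions 4 to 6 give an answer for bidders with a common prior.

The RA borrows several ideas. Its voting game is a beauty contest (Morris and Shin, 2002), analyzed as a team problem (Radner, 1962). The link between coordination and consensus appears in Samet (1998), Waggoner and Chen (2014) and Golub and Morris (2020). Cancelling one bidder's purchase upon disagreement resembles the cross-checking of Ha and Hartline (2013). To our knowledge, Propositions 3 and 4 are new.

Propositions 5 and 6 concern an *informed* seller and serve to identify our limit. The first adapts Abreu and Matsushima (1992). The second uses prices to control the distribution of reports, as do Hartline, Kleinberg and Malekian (2011). Related full implementation results for independent types are due to d'Aspremont, Crémer and Gérard-Varet (2005) and Whitmeyer (2026).

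## 5. Model

### 5.1 Environments

There are $n\ge2$ bidders. The seller knows the finite set $X$ of feasible allocations. Bidder $i$'s possible bundles form the set $X_i$, which contains the empty bundle $\emptyset$. Replacing any bidder's bundle by $\emptyset$ preserves feasibility. An *outcome* is an allocation together with payments $p_1,\dots,p_n\in\mathbb R$. A bidder gets *nothing* if her bundle and payment are $(\emptyset,0)$, and gets *the prize* if they are $(\emptyset,-1)$.

An *environment* $E$ consists of measurable type spaces $T_i$, a common prior $P$ on $T=\prod_iT_i$, and measurable von Neumann–Morgenstern utilities $u_i(x_i,p_i,t)$. For some constant $A$, unknown to the seller, we assume that
$$u_i(\emptyset,0,t)=0,\qquad u_i(\emptyset,-1,t)=1,\qquad u_i(x_i,p_i,t)\ge0\ \text{ if } p_i\le 0, \tag{1}$$
$$|u_i(x_i,0,t)|\le A,\qquad |u_i(x_i,p_i,t)-u_i(x_i,p_i',t)|\le A|p_i-p_i'| . \tag{2}$$

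The equalities in (1) are a normalization, provided that a bidder's value for a dollar does not depend on her rivals' types. Quasilinear utility with bounded nonnegative values satisfies (1) and (2). So does risk aversion with bounded marginal utility, subject to that proviso.

We call $E$ *standard* if $P$ is absolutely continuous with respect to the product of its marginals, as in Milgrom and Weber (1985). This includes countable type spaces, independent types, and types with a joint density.

### 5.2 Mechanisms and Benchmarks

A *mechanism* gives each bidder a finite set of actions and maps action profiles to finitely supported lotteries over outcomes. Participation is voluntary: each bidder has a *safe* action under which her payment is never positive. By (1), it guarantees her a nonnegative payoff.

A strategy maps types measurably to lotteries over actions. A profile $\sigma$ is a *$\delta$-equilibrium* if no bidder can raise her ex ante expected utility by more than $\delta$. An *equilibrium* is a $0$-equilibrium.

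Write $\mathrm{Rev}(M,\sigma)$ for expected total payments, net of any prizes. Let $R_\delta(M,E)$ be its infimum over the $\delta$-equilibria of $M$, and let $R=R_0$. In a standard environment, a fully informed seller can secure
$$V(E)=\sup_M R(M,E).$$

Let $\mathrm{OPT}(E)$ be the textbook optimum: the supremum of revenue over Bayesian incentive compatible, interim individually rational direct mechanisms. The revelation principle gives $V(E)\le \mathrm{OPT}(E)$.

### 5.3 The Referendum Auction

The RA is built from a *menu* of mechanisms $M_1,\dots,M_m$, an accuracy $\varepsilon\in(0,1]$, and a bound $H\ge1$. We require $\sum_i|p_i|\le H$ at every outcome that the menu can produce. Only the rough sizes of the following constants matter:
$$\begin{gathered}
\gamma=\frac{\varepsilon}{10H},\quad \eta=\frac{\gamma}{2H},\quad \beta=\frac{\varepsilon\gamma}{12Hm},\quad d=\frac{\beta\gamma^2}{24H^2},\quad \kappa=\frac dn,\\
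C=\frac{2nHm}{d^2},\quad L=2H+2Cn,\quad N=\Big\lceil \frac{2Cn}{\gamma}\Big\rceil,\quad \delta=\frac{\gamma\kappa}{LN}.
\end{gathered}\tag{3}$$

Let $\Delta_N$ be the set of probability vectors in $\mathbb R^m$ whose entries are multiples of $1/N$. We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell^1$ norm.

All messages are sealed and simultaneous. Each bidder $i$ submits an action $b_i^k$ for every $M_k$. She also submits a *ballot* $a_i\in\Delta_N$, which spreads $N$ votes over the menu. Bidder 1, the *chair*, additionally submits a *ruling* $e\in\Delta_N$.

Let $r^k$ be the expected revenue that $M_k$ would collect at the action profile $b^k$, and let $r=(r^1,\dots,r^m)$. The seller computes
$$q_i=1+\frac1L\Big(\langle a_i,r\rangle-C\sum_{j\ne i}\|a_i-a_j\|^2-H\Big),\qquad \rho=\min\Big\{1,\frac{\|e-a_2\|_1}{\eta}\Big\}.$$
These numbers lie in $[0,1]$. Exactly one of the following then takes place.

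1. **Sale**, with probability $1-2\gamma$. The seller draws $k$ with probability $\omega_k(e)=(1-\gamma)e_k+\gamma/m$ and runs $M_k$ on $b^k$. With probability $\rho$ the chair's bundle and payment are cancelled, so that she gets nothing. The other bidders are unaffected.
2. **Chair's prize**, with probability $\gamma$. The chair gets the prize with probability $1-\rho$.
3. **Voter $i$'s prize**, with probability $\kappa$ for each $i$. Bidder $i$ gets the prize with probability $q_i$.
4. With the remaining probability, nothing happens.

Goods are allocated only in a sale. Playing safe in every $M_k$ is safe in the RA, so the RA is a mechanism. It never charges anyone except as prescribed by the auction that is run.

## 6. Preliminary Results

The first result is a familiar consequence of absolute continuity.

**Proposition 2 (Existence).** *In a standard environment every mechanism $M$ has an equilibrium, and $R_\delta(M,E)\to R(M,E)$ as $\delta\downarrow0$.*

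The second is the heart of the paper. For a strategy profile $\sigma$ in the RA, let $\sigma^k$ be the induced profile in $M_k$.

**Proposition 3 (Merging).** *Consider any environment, standard or not, in which $|u_i|\le H$ at every outcome that the menu can produce. Let $\sigma$ be any $\delta$-equilibrium of the RA, with $\delta$ as in (3). Then each $\sigma^k$ is an $\varepsilon$-equilibrium of $M_k$, and*
$$\mathrm{Rev}(\mathrm{RA},\sigma)\;\ge\;\max_k \mathrm{Rev}(M_k,\sigma^k)-\varepsilon .$$

The intuition lies in the separation of advice from power. A ballot has no effect on its author's purchase, so it is cast only for the prize. As in Section 2, the ballots then nearly agree and favor profitable auctions.

The chair does have power, but she is held to bidder 2's ballot. She can predict that ballot, because it is close to her own. Small departures from it cost her more than they bring, and large ones cancel her purchase. Hence everyone can nearly predict the ruling. Selection then carries almost no information, and the bids in each $M_k$ are almost those of an equilibrium of $M_k$ run alone.

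Rankings of familiar auctions are known to change with the environment (Maskin and Riley, 2000). Proposition 3 says that for any finite list there is another mechanism that is nearly as good as each of them, everywhere. Its constants do not depend on the type space.

## 7. Approximate Optimality of the Referendum Auction

Our main result comes from putting ever more mechanisms on the menu.

**Proposition 4 (Universal Optimality).** *There is a sequence of referendum auctions $U_1,U_2,\dots$, depending only on $n$ and $X$, such that in every standard environment*
$$\lim_{m\to\infty}R(U_m,E)=V(E).$$

No sequence can have a larger limit, by the definition of $V$. The seller does not even need a bound on values.

The benchmark $V$ is evaluated at the worst equilibrium, whereas $\mathrm{OPT}$ is evaluated at the best. In the classical environments they coincide.

**Proposition 5 (Finite Type Spaces).** *Suppose that types are finitely many and each has positive probability. Suppose also that distinct types of each bidder have distinct interim utility functions $(x_i,p_i)\mapsto \mathbb E[u_i(x_i,p_i,t)\mid t_i]$. Then $V(E)=\mathrm{OPT}(E)$.*

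With quasilinear utility, the condition says that any two types differ in their expected value for some bundle. This holds for generic values.

**Proposition 6 (Independent Private Values).** *Suppose that types are independent and $u_i=v_i(x_i,t_i)-p_i$. Then $V(E)=\mathrm{OPT}(E)$.*

Proposition 6 permits a continuum of types and any number of goods. Thus the same sequence $U_m$ approaches Myerson's revenue, the optimal multi-good revenue, and the full surplus of Crémer and McLean, each in its own environment.

For one good and independent values, convergence can be made uniform. Let $\mathrm{Mye}(F)$ be the supremum of revenue, under the value distribution $F$, over deterministic monotone allocation rules with threshold payments. This is the revenue of the optimal auction (Myerson, 1981; see Monteiro and Svaiter, 2010, for general distributions).

**Proposition 7 (One Auction for All Distributions).** *For every $n\ge2$ and $\varepsilon>0$ there is a single RA for one good with the following property. Suppose that $u_i=v_i(t_i)x_i-p_i$, where the values $v_i(t_i)\in[0,1]$ have a product distribution $F$ and types are otherwise arbitrary. Then every equilibrium earns at least $\mathrm{Mye}(F)-\varepsilon$. Only a winner pays, and never more than her bid.*

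Here bidders may hold any additional signals about each other.

## 8. What Cannot Be Improved

Proposition 4 uses a sequence of mechanisms and at least two bidders. Both features are needed.

**Proposition 8 (Limits).** *Consider one good and quasilinear private values.*

*(i) With two bidders whose values lie in $\{1/2,1\}$, every mechanism $M$ has $\sup_E\,[V(E)-R(M,E)]\ge 1/8$, where $E$ ranges over finite environments.*

*(ii) With one bidder, every mechanism falls short of $V(E)$ by at least $1/2$ when her value is known to her to be 1, or when it is known to her to be 2.*

The common prior need not be exact. If each bidder's prior is within total variation distance $\delta/(4H)$ of $P$, then every equilibrium of the RA is a $\delta$-equilibrium under $P$, and Proposition 3 applies.

We make no claim about widely differing priors, collusion or allocative externalities. We also make no claim that the RA is as simple as a tournament. Its menus can be long, and its prizes, although polynomial in $1/m$, $1/n$, $1/H$ and $\varepsilon$, are very small.

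## 9. The Value of a Second Bidder

Return to the seller who faces one strong buyer. By Proposition 8(ii), her ignorance is costly while he is alone. Now let her attract one more bidder, who may have no use at all for the good but shares the prior. By Propositions 4 and 6, she can approach the monopoly revenue in every equilibrium. The buyer's value can have any bounded distribution.

The second bidder is therefore valuable for a reason different from the one in Bulow and Klemperer (1996). He need not compete. He gives the seller someone against whom the first bidder can be checked, and that is enough to make the choice of the auction part of the auction itself.

# Appendix

## A.1 The Proof of Proposition 1

Fix $y\in\{0,1\}$. Bidder $i$ can move her number a small fraction of the way toward $y$. Since this does not pay,
$$\mathbb E\big[(y-a_i)\,(z-2C(a_i-a_j))\big]\le0,\qquad j\ne i .$$
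Adding over the two bidders gives $2y\,\mathbb Ez-2\,\mathbb E[\bar az]+2C\,\mathbb E(a_1-a_2)^2\le0$. ∎

## A.2 The Proof of Proposition 2

Let $P_i$ be the marginals of $P$. Bidder $i$'s strategies form a convex, weak* compact subset of a finite power of $L^\infty(P_i)$. Each expected payoff, and expected revenue, is a finite sum of terms
$$\int f(t)\prod_j\sigma_j(b_j\mid t_j)\;d(P_1\otimes\dots\otimes P_n)$$
with $f$ integrable.

If $f$ is the indicator of a measurable rectangle, the term is a product of weak* continuous functions. Linear combinations of such indicators are dense in $L^1$, and the approximation error is uniform in $\sigma$. Payoffs and revenue are therefore continuous.

A game with compact convex strategy sets in locally convex Hausdorff spaces, and with continuous payoffs that are affine in own strategy, has an equilibrium (Glicksberg, 1952). The sets of $\delta$-equilibria are compact and decrease to the set of equilibria as $\delta\downarrow0$. Hence the minima of revenue over them converge. ∎

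## A.3 The Proof of Proposition 3

Put $\lambda=1-2\gamma\ge4/5$. Let $u_i^k$ be bidder $i$'s expected utility from $M_k$ at $(b^k,t)$, and let $\mathbf u_i=(u_i^1,\dots,u_i^m)$. By (1), payoffs in the RA given types and messages are
$$\begin{aligned}
\Pi_1&=(1-\rho)\big(\gamma+\lambda\langle\omega(e),\mathbf u_1\rangle\big)+\kappa q_1,\\
\Pi_i&=\lambda\langle\omega(e),\mathbf u_i\rangle+\kappa q_i\qquad(i\ne1).
\end{aligned}\tag{A.1}$$

Expectations are taken under $P$ and $\sigma$. Each deviation below first draws a message from $\sigma_i$ and then modifies it using only that message, the bidder's type and private randomness. It is therefore a legitimate strategy. Note that $\delta\le\kappa\le d\le\beta\le\gamma\le 1/10$.

**Step 1.** *Let $\bar a=\frac1n\sum_ia_i$. For all $k$, $i$ and $j$,*
$$\mathbb E\langle\bar a,r\rangle\ge \mathbb E r^k-2\gamma\qquad\text{and}\qquad \mathbb E\|a_i-a_j\|_1\le d. \tag{A.2}$$

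By (A.1), the ballot $a_i$ enters $\Pi_i$ only through $q_i$. This includes $i=2$, because $\rho$ does not appear in $\Pi_2$.

Let $z_k$ be the $k$-th unit vector. Let bidder $i$ pick one of her $N$ votes uniformly at random and move it to $k$. Her ballot becomes $a_i+(z_k-z_J)/N$, where $z_J$ has conditional mean $a_i$. Since $\|z_k-z_J\|^2\le2$, her gain is at least
$$\frac{\kappa}{L}\left(\frac1N\,\mathbb E\Big\langle z_k-a_i,\;r-2C\sum_{j\ne i}(a_i-a_j)\Big\rangle-\frac{2Cn}{N^2}\right).$$
The gain is at most $\delta$, so by (3)
$$\mathbb E\Big\langle z_k-a_i,\;r-2C\sum_{j\ne i}(a_i-a_j)\Big\rangle\le\frac{2Cn}{N}+\frac{\delta LN}{\kappa}\le2\gamma .$$

Average these inequalities over $i$. This is where the common prior is used. Since
$$\sum_i\sum_{j\ne i}\langle a_i-z_k,\,a_i-a_j\rangle=\sum_{i<j}\|a_i-a_j\|^2,$$
we obtain
$$\mathbb Er^k-\mathbb E\langle\bar a,r\rangle+\frac{2C}{n}\sum_{i<j}\mathbb E\|a_i-a_j\|^2\le2\gamma .$$

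This gives the first claim. Since $|r^k|\le H$ for all $k$, it also gives $\mathbb E\|a_i-a_j\|^2\le 3nH/(2C)\le d^2/m$. The Cauchy–Schwarz inequality gives the second claim.

**Step 2.** *For every $i$,*
$$\mathbb E\rho\le\beta\qquad\text{and}\qquad\mathbb E\|e-a_i\|_1\le\beta. \tag{A.3}$$

Let $\hat\rho=\min\{1,\|e-a_1\|_1/\eta\}$, which depends only on the chair's message. By Step 1, $\mathbb E|\rho-\hat\rho|\le d/\eta$. Considering the cases $\hat\rho<1$ and $\hat\rho=1$ separately shows that
$$(1-\hat\rho)\|e-a_1\|_1\le\eta\hat\rho\qquad\text{and}\qquad\|e-a_1\|_1\le2\hat\rho. \tag{A.4}$$

The factor that multiplies $1-\rho$ in (A.1) is at most $H$ in absolute value. Replace $\rho$ by $\hat\rho$, and then replace $\omega(e)$ by $\omega(a_1)$ using (A.4). This yields
$$\mathbb E\Pi_1\le\mathbb E\big[(1-\hat\rho)\big(\gamma+\lambda\langle\omega(a_1),\mathbf u_1\rangle\big)\big]+H\eta\,\mathbb E\hat\rho+\frac{Hd}{\eta}+\kappa. \tag{A.5}$$

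Now let the chair deviate as follows. She computes $\hat\rho$ from her original message and changes her ruling to $a_1$. With probability $\hat\rho$ she also replaces all her actions $b_1^k$ by safe ones. Her new cancellation probability is at most $\|a_1-a_2\|_1/\eta$, and safe actions give nonnegative utility. Her payoff is therefore at least
$$\gamma+\lambda\,\mathbb E\big[(1-\hat\rho)\langle\omega(a_1),\mathbf u_1\rangle\big]-\frac{Hd}{\eta}. \tag{A.6}$$

The quantity (A.6) exceeds $\mathbb E\Pi_1$ by at most $\delta$. Combining this with (A.5) and $H\eta=\gamma/2$,
$$\frac\gamma2\,\mathbb E\hat\rho\le\frac{4H^2d}{\gamma}+\kappa+\delta\le\frac{5H^2d}{\gamma}.$$
Thus $\mathbb E\hat\rho\le10H^2d/\gamma^2$. It follows that $\mathbb E\rho\le\mathbb E\hat\rho+d/\eta\le12H^2d/\gamma^2$. By (A.4) and (A.2), $\mathbb E\|e-a_i\|_1\le2\,\mathbb E\hat\rho+d\le21H^2d/\gamma^2$. Both bounds are below $\beta=24H^2d/\gamma^2$.

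**Step 3.** *Each $\sigma^k$ is an $\varepsilon$-equilibrium of $M_k$.*

Fix $i$, $k$ and a strategy $\tau_i$ in $M_k$. Let $G$ be the change in $u_i^k$ when $b_i^k$ is replaced by an independent draw from $\tau_i(t_i)$. Then $|G|\le2H$, and $\mathbb EG$ is exactly the gain from deviating to $\tau_i$ against $\sigma^k$ in $M_k$.

The coefficient of $u_i^k$ in (A.1) is $W=\lambda\,\omega_k(e)(1-\rho\mathbf 1_{\{i=1\}})$. It does not depend on $b_i^k$. By (A.3),
$$\mathbb E\,|W-\lambda\,\omega_k(a_i)|\le2\beta .$$

In the RA, let bidder $i$ make the replacement with probability $\pi=(\gamma/m)/\omega_k(a_i)$. This number is at most 1 and depends only on her own ballot. The term $\kappa q_i$ changes by at most $\kappa$, so
$$\delta\;\ge\;\mathbb E[\pi WG]-\kappa\;\ge\;\frac{\lambda\gamma}{m}\,\mathbb EG-4H\beta-\kappa .$$
Hence $\mathbb EG\le6Hm\beta/(\lambda\gamma)\le\varepsilon$.

**Step 4.** *The revenue bound holds.*

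Prizes cost at most $2\gamma$. By (A.3), cancellations cost at most $H\beta$. Also $\lambda\langle\omega(e),r\rangle\ge\langle e,r\rangle-4\gamma H$, and (A.3) gives $\mathbb E\langle e,r\rangle\ge\mathbb E\langle\bar a,r\rangle-H\beta$. Together with (A.2), for every $k$,
$$\mathrm{Rev}(\mathrm{RA},\sigma)\ge\mathbb Er^k-4\gamma-4\gamma H-2H\beta\ge\mathbb Er^k-10\gamma H .$$
Finally, $\mathbb Er^k=\mathrm{Rev}(M_k,\sigma^k)$ and $10\gamma H=\varepsilon$. ∎

## A.4 The Proof of Proposition 4

Up to relabeling actions, there are countably many mechanisms whose probabilities and payments are rational. List them as $M_1,M_2,\dots$. Let $D_m$ bound $\sum_i|p_i|$ over the outcomes of the first $m$. Define $U_m$ as the RA with menu $M_1,\dots,M_m$, accuracy $1/m$ and bound $H=m(1+D_m)$.

Fix a standard environment with constant $A$. By (2), $|u_i|\le A(1+|p_i|)$. Proposition 3 therefore applies to $U_m$ once $m\ge A$, and for every $k\le m$ it gives
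$$R(U_m,E)\ge R_{1/m}(M_k,E)-1/m .$$
By Proposition 2, $\liminf_mR(U_m,E)\ge R(M_k,E)$ for every $k$.

Now take any mechanism $M$ and any $\alpha>0$. Round its payments down to nearby rationals and replace its lotteries by nearby rational ones. Safe actions remain safe. By (2), we obtain some $M_k$ whose payoffs and revenue are within $\alpha$ of those of $M$ at all types and actions. Every equilibrium of $M_k$ is then a $2\alpha$-equilibrium of $M$, so
$$R(M_k,E)\ge R_{2\alpha}(M,E)-\alpha .$$

Let $\alpha\downarrow0$ and apply Proposition 2 again. This shows that $\liminf_mR(U_m,E)\ge V(E)$. Since each $U_m$ is itself a mechanism, $R(U_m,E)\le V(E)$. ∎

## A.5 The Proof of Proposition 5

Fix an incentive compatible, individually rational direct mechanism $g$. We construct mechanisms whose only equilibrium earns nearly the revenue of $g$. Throughout, a report is a type or the word "out."

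**Step 1.** *There is an "interview" in which a bidder's outcome depends only on her own report, and truth beats every other report by a margin $\mu>0$.*

Choose a finite set $Y_i$ of bundle–payment pairs on which the interim utility vectors $\bar u(t_i)\in\mathbb R^{Y_i}$ are pairwise distinct. Let $B$ bound their entries in absolute value, and take $\theta>0$ small.

One bidder is drawn uniformly, and the others get nothing. If she reported "out," she gets nothing too. If she reported $s$, she gets each $y\in Y_i$ with probability $\theta(\bar u_y(s)+B)$, the prize with probability $\frac12-\frac\theta2\|\bar u(s)\|^2$, and nothing otherwise.

Type $t_i$'s expected utility from reporting $s$, if drawn, is a constant minus $\frac\theta2\|\bar u(s)-\bar u(t_i)\|^2$. It is positive for small $\theta$. This proves the claim.

**Step 2.** *Construction.*

Extend $g$ so that a bidder who reports "out" gets nothing, while the others are treated as if she had reported some fixed type. For $\gamma\in(0,1/2)$, let $g'$ run the interview with probability $\gamma$ and $g$ otherwise. If the others are truthful, any untruthful report in $g'$ loses at least $\gamma\mu$.

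Let $H$ bound $|u_i|$ on all outcomes involved. Put $\phi=\min\{\gamma\mu/2,\gamma/n\}$ and take an integer $K>4H/\phi$.

Each bidder submits reports $s_i^0,\dots,s_i^K$. She *switches* in round $\ell$ if $s_i^\ell\ne s_i^0$. She is *at fault* if she switches in the earliest round in which anyone does. The mechanism does one of three things.

- With probability $\gamma$, it applies the interview to round 0.
- With probability $\phi$ for each $i$, it gives bidder $i$ the prize unless she is at fault.
- With the remaining probability $\lambda>0$, it applies $g'$ to a uniformly drawn round in $\{1,\dots,K\}$.

Reporting "out" in every round is safe.

**Step 3.** *In equilibrium all reports are truthful.*

Correcting an untruthful report in round 0 gains at least $\gamma\mu-\phi>0$. So round 0 is truthful.

Suppose that all rounds before $\ell$ are truthful, but type $t_i$ sometimes sends a message that is untruthful in round $\ell$. With that message she is surely at fault. Let her correct round $\ell$ only, and let $\zeta$ be her probability that someone else is untruthful in round $\ell$. In that event she is no longer at fault. Her gain is at least
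$$\frac\lambda K(\gamma\mu-4H\zeta)+\phi\zeta>0,$$
a contradiction.

An equilibrium exists by Proposition 2. Its revenue tends to that of $g$ as $\gamma\downarrow0$. ∎

## A.6 The Proof of Proposition 6

Values lie in $[0,A]$. Fix an incentive compatible, individually rational direct mechanism $g$, with interim payments $\pi_i(t_i)$ and interim utilities $\mathcal U_i(t_i)\ge0$. Incentive compatibility implies that the payments of any two types differ by at most $A$. So $|\pi_i|\le H$ for some $H$. Fix small $\gamma,h,\xi\in(0,1)$ and a large $C$.

**Step 1.** *Discretization.*

Partition $T_i$ into finitely many cells, within each of which the value of every bundle varies by at most $h$. Let $S_i$ be the set of cells of positive probability, and write $P_i(s)$ for their probabilities.

In the *averaged mechanism*, bidders report cells. The allocation is drawn from its conditional distribution under $g$ given those cells. Bidder $i$ pays $\mathbb E[\pi_i\mid s_i]-\gamma$.

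Suppose that each other bidder $j$'s report has law $P_j$. For type $t_i$, reporting a cell is then like imitating a random type in that cell under $g$ and receiving $\gamma$. So every cell yields at most $\mathcal U_i(t_i)+\gamma$.

Her own cell yields at least $\mathcal U_i(t_i)+\gamma-2h$. Indeed, imitating a type $t_i'$ in that cell gives at least $\mathcal U_i(t_i')-h$, and incentive compatibility gives $\mathcal U_i(t_i')\ge\mathcal U_i(t_i)-h$.

**Step 2.** *Construction.*

Each bidder reports a cell or "out." She also forecasts the report of the next bidder in cyclic order, by naming a probability vector $f$ from a fine finite grid.

With probability $\gamma$, a uniformly drawn bidder gets the prize with probability $1-\frac12\|f-z\|^2$. Here $z$ is the unit vector of the report she was forecasting.

With probability $1-\gamma$, the averaged mechanism is run. A bidder $j$ who is out gets nothing and is represented by an independent draw from $P_j$. A bidder $i$ who reports the cell $s$ pays the additional toll
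$$C\Big(\frac{f(s)}{P_i(s)}-f(S_i)\Big),$$
where $f$ is the forecast made about her. Reporting "out" is safe.

**Step 3.** *In equilibrium the reports have nearly the right distribution.*

Let $\nu_i$ be the law of $i$'s report, and define
$$\chi_i^2=\sum_{s\in S_i}\frac{\big(\nu_i(s)-\nu_i(S_i)P_i(s)\big)^2}{P_i(s)}=\sum_{s\in S_i}\frac{\nu_i(s)^2}{P_i(s)}-\nu_i(S_i)^2 .$$

A forecast affects its author's payoff only through her prize. Types are independent, so the forecast about $i$ is almost surely a grid point nearest to $\nu_i$. Choose the grid so fine that every toll is within $\xi$ of the toll for $f=\nu_i$. Conditional on a sale, bidder $i$'s expected toll is then at least $C\chi_i^2-\xi$.

If she always reported her own cell instead, her expected toll would be zero, whatever the forecast. Her payoff before tolls varies by at most $A+2H+1$, and her report does not affect her own prize. Hence
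$$\chi_i\le\chi:=\sqrt{(A+2H+2)/C}.$$

The cell that represents $i$ has law $\nu_i(s)+\nu_i(\text{out})P_i(s)$. By the Cauchy–Schwarz inequality, this law is within $\chi$ of $P_i$ in $\ell^1$.

**Step 4.** *Revenue.*

By Step 3, the payoff bounds of Step 1 hold in equilibrium up to an error of $nA\chi$. Conditional on a sale, bidder $i$'s equilibrium payoff is at most
$$\mathbb E\,\mathcal U_i+\gamma\big(1-\nu_i(\text{out})\big)+nA\chi+\xi .$$
Always reporting her own cell gives at least $\mathbb E\,\mathcal U_i+\gamma-2h-nA\chi$. Therefore
$$\gamma\,\nu_i(\text{out})\le2h+2nA\chi+\xi .$$

Her expected payment in a sale is at least $\mathbb E\pi_i-H\big(\chi+\nu_i(\text{out})\big)-\gamma-\xi$, and prizes cost at most $\gamma$. Choose $\gamma$ small, and then make $h$, $\xi$ and $\chi$ much smaller than $\gamma$. Every equilibrium then earns as close to the revenue of $g$ as we wish. ∎

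## A.7 The Proof of Proposition 7

Fix positive integers $J$ and $Q$, and a number $\theta\in(0,1)$. For $o\in\{1,\dots,Q\}$, let
$$\Gamma_o=\{0\}\cup\{(o/Q+j)/J:\ j=0,\dots,J-1\}.$$
In a *grid auction*, bids lie in one of the sets $\Gamma_o$.

- With probability $1-\theta$, a given deterministic monotone allocation rule is applied, and the winner pays her least winning bid.
- With probability $\theta$, a bidder and a positive grid price are drawn uniformly, and she buys at that price if her bid is at least as high.

A zero bid is safe. The menu consists of all grid auctions, of which there are finitely many. We take $H=1$.

**Step 1.** *For each $F$ there is a grid on which bids are nearly truthful.*

Let $\lfloor v\rfloor$ be the largest grid point not above $v$. This bid is optimal against all rival bids. Any other bid loses at least $\theta/(nJ)$ times the distance from $v$ to the nearest positive grid point.

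The open $1/(2QJ)$-neighborhoods of the $Q$ sets $\Gamma_o\setminus\{0\}$ are disjoint. So for some $o$, the expected number of values in the neighborhood is at most $n/Q$. In any $\alpha$-equilibrium of any auction on this grid,
$$\Pr\big[\text{some bid differs from }\lfloor v_i\rfloor\big]\le\frac nQ+\frac{2n^2QJ^2\alpha}{\theta}. \tag{A.7}$$

**Step 2.** *Rounding values down costs at most $1/J$.*

This is a standard argument; see Devanur, Huang and Psomas (2016). Fix a deterministic monotone rule $x^*$ on $[0,1]^n$.

For each bidder $i$ and grid point $c$, independently draw $y_i(c)$ from $F_i$ conditional on $\lfloor v_i\rfloor=c$. If that event is null, put $y_i(c)=c$. On the grid, allocate according to $x^*(y_1(c_1),\dots,y_n(c_n))$. This rule is monotone.

If the winner's least winning bid is $c$, then $y_i(c)$ is at least her threshold under $x^*$, and $c\ge y_i(c)-1/J$. The vector $(y_i(\lfloor v_i\rfloor))_i$ has law $F$. So for some realization of the draws, the bids $\lfloor v_i\rfloor$ yield at least the revenue of $x^*$ minus $1/J$. There are finitely many grid rules, so one of them earns at least $\mathrm{Mye}(F)-1/J$.

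**Step 3.** *Conclusion.*

Revenue in a grid auction lies in $[0,1]$. By Steps 1 and 2, some auction on the menu earns at least
$$\mathrm{Mye}(F)-\frac1J-\theta-\frac nQ-\frac{2n^2QJ^2\alpha}{\theta}$$
in every $\alpha$-equilibrium. Choose $J$, $Q$ and $\theta$, and then $\alpha$, so that the subtracted terms and $\alpha$ sum to at most $\varepsilon$. None of these choices depends on the environment. Now apply Proposition 3 with accuracy $\alpha$. The claim about payments is inherited from the grid auctions. ∎

## A.8 The Proof of Proposition 8

**(i)** In the environment $E_\alpha$, types are values. Each value is uniform on $\{1/2,1\}$, and the two are equal with probability $1/2+\alpha$.

For small $\alpha>0$, the beliefs of a bidder's two types are linearly independent. In this case the optimal Bayesian mechanism extracts the full surplus (Crémer and McLean, 1988). By Proposition 5, $V(E_\alpha)=7/8-\alpha/4$.

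At $\alpha=0$ the virtual values are 0 and 1, so $\mathrm{OPT}(E_0)=3/4$. For a fixed $M$, any limit point of equilibria of $E_\alpha$ as $\alpha\downarrow0$ is an equilibrium of $E_0$. Hence $\limsup_{\alpha\downarrow0}R(M,E_\alpha)\le3/4$.

**(ii)** Let $E_v$ be the environment in which the bidder's value is surely $v$. A price just below $v$ shows that $V(E_v)\ge v$.

Take a worst equilibrium of $M$ in $E_1$, with trade probability $x$ and expected payment $p$. The safe action implies $x\ge p$. With value 2, the same strategy yields $2x-p\ge p$, so revenue in $E_2$ is at most $2-p$. The two shortfalls are at least $1-p$ and $p$, and one of these is at least $1/2$. ∎
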